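# Harmonic Analysis on the Infinite-Dimensional Symmetric Spaces of Type $BC$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the spectral measures of the generalized regular representations attached to the infinite-dimensional symmetric spaces of type $B$, $C$, $D$ or $BC$. For every Jack parameter $\theta>0$, the spectral measure has an elementary density with respect to a boundary $z$-measure and obeys a duality $\theta\leftrightarrow1/\theta$. For $\theta=\frac12$ and $\theta=2$ it is a Pfaffian point process with two kinds of particles, and we express its kernel through the Gauss hypergeometric function. Together with the known case $\theta=1$, this gives the correlation functions for all seven series of spaces.

**Contents**

1. Introduction
2. The spherical function in closed form
3. The density of the spectral measure
4. Duality
5. Pfaffian identities in finite rank
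6. The limit transition
7. Correlation functions

## 1. Introduction

In this paper we decompose the natural unitary representations associated with infinite-dimensional symmetric spaces of compact type, among them the real and quaternionic Grassmannians.

Okounkov and Olshanski [OO2] found the large $n$ limits of the $BC_n$ Jacobi polynomials. From these they obtained the irreducible spherical functions of seven infinite-dimensional symmetric spaces. The application they had in view was a harmonic analysis on these spaces, parallel to the theory built for $U(\infty)$ in [O] and [BO1]. In that theory one constructs a substitute for the regular representation, regards its spectral measure as a random point configuration, and computes the correlation functions.

Three of the seven spaces have Jack parameter $\theta=1$. For them the program was carried out by Olshanski and Osinenko [OOs1] and by Cuenca [C], who showed that the process is determinantal. The other four spaces are the inductive limits of

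$$
\begin{array}{lll}
\theta=\tfrac12: & O(2n)/O(n)\times O(n)\quad(b=-\tfrac12), & Sp(n)/U(n)\quad(b=0),\\[2pt]
\theta=2: & Sp(2n)/Sp(n)\times Sp(n)\quad(b=1), & O(2n)/U(n)\quad(b=0),
\end{array}
$$

where $b$ is one of the Jacobi parameters. To our knowledge their spectral measures have not been described. We give a formula for the spectral measure that holds for all $\theta>0$, and for these four spaces we find all the correlation functions.

### 1A. Spherical functions and spectral measures

Fix $\theta>0$ and $a\ge b\ge-\frac12$. Let $\langle\,\cdot\,\rangle$ denote the average over $[0,1]^n$ with probability density proportional to

$$
\prod_{i<j}|v_i-v_j|^{2\theta}\prod_i v_i^b(1-v_i)^a .
$$

Let $\Phi_\lambda(v)$, $\ell(\lambda)\le n$, be the Jacobi polynomials for this weight, normalized by $\Phi_\lambda(1,\dots,1)=1$. Our $v_i$ is the $(1+x_i)/2$ of [OO2, §1A]. One has $|\Phi_\lambda|\le1$ on the cube [OO2, §5]. Put $D_\lambda=1/\langle\Phi_\lambda^2\rangle$.

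Let $\Omega$ be the cone of triples $\omega=(x,y,\gamma)$ with $x_1\ge x_2\ge\dots\ge0$, $y_1\ge y_2\ge\dots\ge0$, $\gamma\ge0$ and

$$
r(\omega):=\gamma+\sum x_i+\theta^{-1}\sum y_i<\infty .
$$

Convergence in $\Omega$ means convergence of each $x_i$, each $y_i$, and $r$. The sets $\{r\le R\}$ are compact. Put

$$
\phi_\omega(v)=e^{\theta\gamma(v-1)}\prod_{i=1}^\infty\frac{1+y_i(v-1)}{(1-x_i(v-1))^\theta}. \tag{1.1}
$$

For $y_1\le1$ these are the limit functions of [OO2]. In the notation of that paper, $x_i=(1+\alpha_i/\theta)^2-1$ and $y_i=1-(1-\beta_i)^2$, and $\gamma$ has been multiplied by $2/\theta$.

Suppose that $\Psi_n$, $n=1,2,\dots$, are convex combinations of the $\Phi_\lambda$, and that they are *consistent*, meaning $\Psi_n(v_1,\dots,v_{n-1},1)=\Psi_{n-1}$. By [OO2, Theorem 5.2 and Proposition 5.3] there is a unique probability measure $\pi$ on $\{y_1\le1\}$ such that

$$
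\Psi_n(v_1,\dots,v_n)=\int\phi_\omega(v_1)\cdots\phi_\omega(v_n)\,\pi(d\omega),\qquad n=1,2,\dots \tag{1.2}
$$

It is called the *spectral measure*.

Now put $\chi_z(v)=(v_1\cdots v_n)^{-z}$. For $\Re z,\Re z'<(b+1)/2$ define

$$
\mathsf P_n(\lambda)=\frac{D_\lambda\langle\chi_z\Phi_\lambda\rangle\langle\chi_{z'}\Phi_\lambda\rangle}{\langle\chi_{z+z'}\rangle},
\qquad
\Psi_n=\sum_{\ell(\lambda)\le n}\mathsf P_n(\lambda)\Phi_\lambda. \tag{1.3}
$$

By Parseval's identity, $\sum\mathsf P_n(\lambda)=1$.

If $\theta,a,b$ come from a symmetric space and $z'=\bar z$, then $\Psi_n$ is the normalized matrix coefficient of the vector $\chi_z\in L^2(G(n)/K(n))$. The inductive limit of these quasiregular representations is the *generalized regular representation*; see [P], [N], [O], [OOs1]. (Our $z$ differs in sign from the usual one.) The problem of harmonic analysis is to describe the spectral measure of (1.3).

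We call $(z,z')$ *nondegenerate* if one of the following holds:

- $z'=\bar z\notin\mathbb R$;
- $\theta$ is rational and $z,z'$ lie in the same component of $\mathbb R\setminus(\mathbb Z+\theta\mathbb Z)$.

Then $(z+c)(z'+c)>0$ for all $c\in\mathbb Z+\theta\mathbb Z$. Throughout the paper,

$$
s=z+z',\qquad \tau=zz'/\theta,\qquad d=b-s .
$$

### 1B. Statement of the main results

For a box $\square=(i,j)$ put $c(\square)=j-1-\theta(i-1)$, and let $(z)_\lambda=\prod_{\square\in\lambda}(z+c(\square))$. Let $H(\lambda)$ and $H'(\lambda)$ be the products over $(i,j)\in\lambda$ of $\lambda_i-j+\theta(\lambda'_j-i)+1$ and of $\lambda_i-j+\theta(\lambda'_j-i)+\theta$, respectively. Set

$$
m_{z,z'}(\lambda)=\frac{(z)_\lambda(z')_\lambda}{H(\lambda)H'(\lambda)} .
$$

Define $\omega(\lambda)\in\Omega$ by $x_i=(\lambda_i-i+\frac12)_+$, $y_i=\theta(\lambda_i'-i+\frac12)_+$ and $\gamma=0$. Then $r(\omega(\lambda))=|\lambda|$.

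The total weight of the diagrams with $k$ boxes is $(\tau)_k/k!$. Normalize these weights and place them at the points $\omega(\lambda)/k$. As $k\to\infty$ they converge weakly to a probability measure on the simplex $\{r=1\}$, the *boundary $z$-measure*; see [KOO] and [BO2, §1]. Let $\mathfrak m=\mathfrak m_{z,z'}$ be the measure on $\Omega$ which, in polar coordinates, is the product of the boundary $z$-measure and $r^{\tau-1}dr/\Gamma(\tau)$.

For nondegenerate $(z,z')$ and $b,d>-1$ put

$$
\pi_{z,z',b}(d\omega)=\frac1Z\;\phi_\omega(0)^{\frac{b+1}{\theta}-1}\;\mathbf 1_{\{y_1<1\}}\;\mathfrak m_{z,z'}(d\omega), \tag{1.4}
$$

where $Z=\lim(\theta n)^{-\tau}G_n$ and

$$
G_n=G_n(z,z',b)=\prod_{j=0}^{n-1}\frac{\Gamma(b_j)\Gamma(b_j-s)}{\Gamma(b_j-z)\Gamma(b_j-z')},\qquad b_j=b+1+j\theta . \tag{1.5}
$$

The $j$th factor is positive and equals $1+\tau/j+O(j^{-2})$, so $0<Z<\infty$. Proposition 3.2 shows that (1.4) is a probability measure.

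**Theorem 1.1.** *Let $\theta>0$ and $a\ge b\ge-\frac12$. Let $(z,z')$ be nondegenerate, with $\Re z,\Re z'<(b+1)/2$. Then the spectral measure of (1.3) is $\pi_{z,z',b}$.*

Assign to $\omega$ the singularities $1+1/x_i$ and the zeros $1-1/y_i$ of $\phi_\omega$, omitting zero coordinates. This turns (1.4) into a point process on

$$
\mathfrak X=(-\infty,0)\cup(1,\infty).
$$

Let $\rho_m(v_1,\dots,v_m)$ denote its correlation functions with respect to Lebesgue measure.

We now define the kernel for $\theta=2$. Write $F={}_2F_1$ and set

$$
f(v)=\begin{cases}N_+\,(v-1)^{d+1}F(b+1-z,\,b+1-z';\,d+2;\,1-v),&v>1,\\[2pt] N_-\,F(z,z';\,b+1;\,v),&v<0,\end{cases}
$$

$$
N_+^2=\frac{\Gamma(b+1-z)\Gamma(b+1-z')}{\Gamma(z)\Gamma(z')\Gamma(d+2)^2},\qquad
N_-^2=\frac{\Gamma(b+1-z)\Gamma(b+1-z')}{\Gamma(1-z)\Gamma(1-z')\Gamma(b+1)^2}.
$$

We use the abbreviations

$$
\dot f=v\,\frac{df}{dv},\qquad f^\sharp=zz'f-d\cdot\dot f,\qquad w(v)=v^{(b-1)/2}(1-v)^{-d/2}.
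$$

Let $E$ be the primitive of $|w(v)|f(v)/(1-v)$ on $\mathfrak X$ with the boundary values

$$
E(1)=0,\qquad E(0)=N_-\,\frac{\Gamma(b+1)\,\Gamma(\frac{1-z}2)\,\Gamma(\frac{1-z'}2)}{2^{b+1}\,\Gamma(\frac{b+2-z}2)\,\Gamma(\frac{b+2-z'}2)} . \tag{1.6}
$$

Put

$$
S(v,v')=v\,|w(v)w(v')|\,\frac{f(v)\dot f(v')-\dot f(v)f(v')}{v-v'}+\frac{E(v)\,|w(v')|\,f^\sharp(v')}{2(1-v')}, \tag{1.7}
$$

extended to $v=v'$ by continuity. Finally, let $I$ be the antisymmetric function on $\mathfrak X^2$ given by

$$
I(v,v')=\begin{cases}\displaystyle\int_1^{v'}S(v,\zeta)\,d\zeta,&v'>1,\\[8pt]
\displaystyle\int_v^{v'}S(v,\zeta)\,d\zeta-\tfrac12\operatorname{sgn}(v'-v),&v,v'<0.\end{cases} \tag{1.8}
$$

For $-1<d\le0$ the first integral is defined by analytic continuation in $b$. Only one term is affected. It is a multiple of $d\cdot(\zeta-1)^{d/2-1}$, and the integral of this expression is taken to be $2(v'-1)^{d/2}$.

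**Theorem 1.2.** *Let $(z,z')$ be nondegenerate and let $b,d>-1$.*

(i) *If $\theta=2$, the correlation functions of $\pi_{z,z',b}$ are*

$$
\rho_m(v_1,\dots,v_m)=2^{-\#\{i:\,v_i>1\}}\operatorname{Pf}\begin{bmatrix}I(v_i,v_j)&S(v_i,v_j)\\-S(v_j,v_i)&\partial_1S(v_i,v_j)\end{bmatrix}_{i,j=1}^m , \tag{1.9}
$$

*where $\partial_1$ is the derivative in the first argument.*

(ii) *If $\theta=\frac12$, then $\rho_m(v_1,\dots,v_m)$ is the right-hand side of (1.9), evaluated at $1-v_1,\dots,1-v_m$ and with $(z,z',b)$ replaced by $(-2z,-2z',2d+1)$.*

(iii) *In both cases $\gamma=0$ almost surely, and the functions $\rho_m$ determine $\pi_{z,z',b}$.*

The kernel thus has the form familiar from symplectic ensembles on one half-line, and from orthogonal ensembles on the other. Formula (1.9) includes all correlations between the two half-lines.

### 1C. Other results

Theorem 1.1 rests on a closed formula for (1.3). We show in Theorem 2.3 that $\Psi_n$ is a Gauss hypergeometric series in Jack polynomials. In this sense the $BC$ problem is a problem of type $A$. This accounts for the observation, left unexplained in [C], that for $\theta=1$ one meets the same kernel as for $U(\infty)$.

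Part (ii) of Theorem 1.2 follows from part (i) by a duality valid for all $\theta$.

**Theorem 1.3.** *The map $\omega\mapsto\omega^*$ given by*

$$
x_i^*=\frac{y_i}{1-y_i},\qquad y_i^*=\frac{x_i}{1+x_i},\qquad\gamma^*=\theta\gamma
$$

*takes the measure (1.4) to the measure (1.4) with parameters*

$$
\theta^*=1/\theta,\qquad z^*=-z/\theta,\qquad z'^*=-z'/\theta,\qquad b^*+1=(d+1)/\theta .
$$

*On point configurations it acts by $v\mapsto1-v$.*

Several ingredients come from earlier work.

- The consistency of the $\Psi_n$, and its proof through a dual Cauchy identity and Carlson's theorem, go back to Olshanski and Osinenko [OOs1], [OOs2].
- The limit transition from $BC_n$ to type $A$ is well known; see [RKV].
- Pfaffian formulas for ratios of characteristic polynomials are due to Borodin and Strahov [BS1]. Such ratios were used to extract correlation functions in [BS1] and [BOS].
- Section 5B adapts the reduction of a classical symplectic kernel to a unitary kernel plus a term of rank one; see [AFNM], [BS2].
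- Pfaffian formulas in the parallel theory of the infinite symmetric group were found by Strahov [S].

We do not treat degenerate parameters, the representations with $\Re z\ge(b+1)/2$, or the type $A$ spaces $U/O$ and $U/Sp$.

## 2. The spherical function in closed form

Put

$$
A=a+1+(n-1)\theta,\qquad B=b+1+(n-1)\theta,\qquad C=A+B .
$$

Let $P_\lambda$ be the Jack polynomial in $n$ variables. Recall that $P_\lambda(1^n)=(n\theta)_\lambda/H'(\lambda)$, and write $\bar P_\lambda=P_\lambda/P_\lambda(1^n)$. Selberg's integral gives

$$
\langle\chi_z\rangle=\prod_{j=0}^{n-1}\frac{\Gamma(b_j-z)\,\Gamma(A+b_j)}{\Gamma(b_j)\,\Gamma(A+b_j-z)}. \tag{2.1}
$$

**Lemma 2.1.** *Let $a,b>-1$.*

(i) *For $\Re z<b+1$,*
$$
\frac{\langle\chi_z\Phi_\lambda\rangle}{\langle\chi_z\rangle}=(-1)^{|\lambda|}\frac{(z)_\lambda}{(C-z)_\lambda}.
$$

(ii) *$\Phi_\lambda\to\bar P_\lambda$ as $a\to\infty$.*

*Proof.* The binomial formula [OO2, Propositions 2.2, 2.3 and Remark 2.5] has the form

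$$
\Phi_\lambda(v)=\sum_{\mu\subseteq\lambda}\frac{k_{\lambda\mu}}{(A)_\mu}\,\bar P_\mu(1-v), \tag{2.2}
$$

where $k_{\lambda\mu}$ is a polynomial in $a+b$ of degree at most $|\mu|$, and $k_{\lambda\varnothing}=1$. The reflection $v\mapsto1-v$ interchanges $a$ and $b$. Comparing the terms of top degree, we get

$$
\Phi_\lambda(v)=(-1)^{|\lambda|}\frac{(B)_\lambda}{(A)_\lambda}\sum_{\mu\subseteq\lambda}\frac{k_{\lambda\mu}}{(B)_\mu}\,\bar P_\mu(v). \tag{2.3}
$$

As $a\to\infty$, the terms of (2.3) with $\mu\ne\lambda$ tend to $0$. Since $\Phi_\lambda(1^n)=1$, this proves (ii).

At $v=0$, formulas (2.2) and (2.3) give

$$
\sum_\mu \frac{k_{\lambda\mu}}{(A)_\mu}=(-1)^{|\lambda|}\frac{(C-A)_\lambda}{(A)_\lambda}.
$$

For fixed $C$ this holds on an interval of values of $A$, hence identically in $A$. By Kadell's integral [Kad],

$$
\langle\chi_z\bar P_\mu(1-v)\rangle/\langle\chi_z\rangle=(A)_\mu/(C-z)_\mu .
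$$

So the left-hand side of (i) is the same sum with $A$ replaced by $C-z$. ∎

Consequently

$$
\mathsf P_n(\lambda)=\frac{\langle\chi_z\rangle\langle\chi_{z'}\rangle}{\langle\chi_{z+z'}\rangle}\cdot\frac{D_\lambda\,(z)_\lambda(z')_\lambda}{(C-z)_\lambda(C-z')_\lambda}, \tag{2.4}
$$

which is positive for nondegenerate parameters.

Introduce the hypergeometric series

$$
\mathcal F_n(z,z';v)=\sum_{\ell(\lambda)\le n}\frac{(z)_\lambda(z')_\lambda}{(B)_\lambda H(\lambda)}P_\lambda(v)
=\sum_{\ell(\lambda)\le n} m_{z,z'}(\lambda)\frac{(n\theta)_\lambda}{(B)_\lambda}\bar P_\lambda(v).
$$

The Gauss summation formula for Jack polynomials ([Y], [BeO]) states that $\mathcal F_n(z,z';1^n)=G_n$ when $b>-1$ and $\Re s<b+1$. Thus the numbers

$$
\mathsf Q_n(\lambda)=\frac1{G_n}\,m_{z,z'}(\lambda)\,\frac{(n\theta)_\lambda}{(B)_\lambda},\qquad\ell(\lambda)\le n, \tag{2.5}
$$

sum to $1$. They are positive for nondegenerate parameters.

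**Lemma 2.2.** *If $z=-k$ with $k=1,2,\dots$, then $\Psi_n=\mathcal F_n/G_n$, and these functions are consistent.*

*Proof.* Put $a'=(a+1)/\theta-1$ and $b'=(b+1)/\theta-1$. Take $z'$ real and large, and put $e=(z'-b-k)/\theta-n$. Kaneko's integral [Kan] says that

$$
\mathcal F_n(-k,z';v)=\operatorname{const}\int_{[0,1]^k}\prod_{i,j}(v_i-u_j)\prod_ju_j^{b'}(1-u_j)^e\prod_{j<l}|u_j-u_l|^{2/\theta}\,du . \tag{2.6}
$$

Setting $v_n=1$ replaces $(n,e)$ by $(n-1,e+1)$. Hence the functions $\mathcal F_n/G_n$ are consistent. They are rational in $z'$, so the restriction on $z'$ can be dropped.

Mimachi's dual Cauchy identity [Mi] has the form

$$
\prod_{i,j}(v_i-u_j)=\sum_{\lambda\subseteq(k^n)}\operatorname{const}_\lambda\,\Phi_\lambda(v)\,\widetilde\Phi_{\tilde\lambda}(u),\qquad\tilde\lambda=(n-\lambda'_k,\dots,n-\lambda'_1).
$$

Here the constants are nonzero, and $\widetilde\Phi$ denotes the Jacobi polynomials in $k$ variables with parameters $1/\theta,a',b'$. Insert this into (2.6) and apply Lemma 2.1(i) in the variables $1-u_j$, with exponent $\zeta=a'-e$.

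A box $(i,j)\in(k^n)\setminus\lambda$ of content $c$ corresponds to the box $(k+1-j,\,n+1-i)$ of $\tilde\lambda$. The content of the latter, for the parameter $1/\theta$, is $\tilde c=n-i-(k-j)/\theta$. The analog of $C$ is $\widetilde C=(a+b+2k)/\theta$, and

$$
\theta(\zeta+\tilde c)=C-z'+c,\qquad\theta(\widetilde C-\zeta+\tilde c)=z'+c .
$$

Therefore

$$
\frac{\mathcal F_n(-k,z';v)}{\langle\mathcal F_n\rangle}=\sum_{\lambda\subseteq(k^n)}e_\lambda\,\frac{(z')_\lambda}{(C-z')_\lambda}\,\Phi_\lambda(v),
$$

with $e_\lambda$ independent of $z'$. This is an identity of rational functions of $z'$.

As $z'\to\infty$, the left-hand side tends to $\chi_{-k}/\langle\chi_{-k}\rangle$, because $P_{(k^n)}=\chi_{-k}$. Lemma 2.1(i) then gives $e_\lambda=D_\lambda(-k)_\lambda/(C+k)_\lambda$. By (2.4), $\mathcal F_n$ is proportional to $\Psi_n$. The factor is found by setting $v=1^n$. ∎

**Theorem 2.3.** *Under the hypotheses of Theorem 1.1, the functions $\Psi_n$ are consistent, and*

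$$
\Psi_n(v)=\frac{\mathcal F_n(z,z';v)}{G_n}=\sum_{\ell(\lambda)\le n}\mathsf Q_n(\lambda)\bar P_\lambda(v).
$$

*Proof.* Fix $z'$ and $v$, and let $z$ vary in the half-plane $\Re z<(b+1)/2$. By the Cauchy–Schwarz inequality, $\Psi_n(v)$ is holomorphic in $z$ and

$$
|\Psi_n(v)|\le\|\chi_z\|\,\|\chi_{z'}\|\,/\,|\langle\chi_{z+z'}\rangle| .
$$

By (2.1), this bound grows at most polynomially in the half-plane $\Re z\le0$. By Lemma 2.2, at $z=-1,-2,\dots$ the functions $\Psi_n$ are consistent and independent of $a$. Carlson's theorem extends both properties to all $z$.

We may therefore let $a\to\infty$. By (2.1), the first factor in (2.4) tends to $1/G_n$. Hence $\mathsf P_n(\lambda)/\mathsf Q_n(\lambda)$ equals $1+o(1)$ times a quantity independent of $z,z'$.

To find the limit of that quantity, take $z=z'=-k$ with $k\ge\lambda_1$. Lemma 2.2 then gives an equality of finite sums $\sum\mathsf P_n\Phi_\lambda=\sum\mathsf Q_n\bar P_\lambda$. By Lemma 2.1(ii), the ratio tends to $1$.

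Thus $\mathsf P_n\to\mathsf Q_n$ pointwise for our parameters as well. Both are probability measures, so the convergence holds in $\ell^1$. Since $|\Phi_\lambda|\le1$, we can pass to the limit in (1.3). ∎

## 3. The density of the spectral measure

From now on $(z,z')$ is nondegenerate and $b,d>-1$. Put

$$
M=\theta n,\qquad\omega_n(\lambda)=\omega(\lambda)/M,\qquad\Omega^\circ=\{y_1<1\}.
$$

Since $(\tau)_k/k!\sim k^{\tau-1}/\Gamma(\tau)$, the definition of $\mathfrak m$ gives

$$
M^{-\tau}\sum_\lambda m_{z,z'}(\lambda)\,\delta_{\omega_n(\lambda)}\longrightarrow\mathfrak m_{z,z'}\quad\text{vaguely on }\Omega. \tag{3.1}
$$

**Lemma 3.1.** *Suppose that $\omega_n(\lambda(n))\to\omega$ and $u_n\to u\in\mathbb C\setminus[-y_1,x_1]$. Then*

$$
\exp\sum_{\square\in\lambda(n)}\frac{\theta}{Mu_n-c(\square)}\longrightarrow\phi_\omega(1+1/u).
$$

*Proof.* The sum over the $i$th row is a Riemann sum with limit $-\theta\log(1-x_i/u)$. The sum over the $i$th column has limit $\log(1+y_i/u)$.

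Outside the first $k$ rows and columns we have $|c|/M\le\max(x_{k+1},y_{k+1})+o(1)$. The number of such boxes, divided by $M$, tends to $\gamma+\sum_{i>k}(x_i+y_i/\theta)$. As $k\to\infty$, their contribution tends to $\theta\gamma/u$. ∎

Define $U_n(\lambda)=\sum_{\square\in\lambda}(B+c(\square))^{-1}$.

**Proposition 3.2.** *The measure $\pi_{z,z',b}$ has mass $1$ and is the weak limit of the images of $\mathsf Q_n$ under $\omega_n$. Moreover, if $0<\eta<\min(b+1,d+1)$, then*

$$
\sup_n\sum_\lambda\mathsf Q_n(\lambda)\,e^{\eta U_n(\lambda)}<\infty . \tag{3.2}
$$

*Proof.* We have $e^{\eta U_n}\le(B)_\lambda/(B-\eta)_\lambda$. So the sum in (3.2) is at most $G_n(z,z',b-\eta)/G_n(z,z',b)$, which is bounded.

If $\omega_n(\lambda)\to\omega\in\Omega^\circ$, Lemma 3.1 with $u_n=-B/M$ gives

$$
\frac{(n\theta)_\lambda}{(B)_\lambda}=\prod_{\square\in\lambda}\Big(1-\frac{b+1-\theta}{B+c(\square)}\Big)\longrightarrow\phi_\omega(0)^{(b+1-\theta)/\theta}.
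$$

Together with (3.1), this proves vague convergence on $\Omega^\circ$.

It remains to prove tightness in $\Omega^\circ$. List the boxes row by row. The $k$th box then has content at most $k-1$, so $U_n\ge\log(1+|\lambda|/B)$. The first column alone gives

$$
U_n\ge\frac1\theta\log\frac{b+1+n\theta}{b+1+(n-\ell(\lambda))\theta}.
$$

Hence $U_n\to\infty$ whenever $n\to\infty$ and $\omega_n(\lambda)$ leaves every compact subset of $\Omega^\circ$. Tightness now follows from (3.2). ∎

*Proof of Theorem 1.1.* By Theorem 2.3, for $n\ge k$,

$$
\Psi_k(v_1,\dots,v_k)=\sum_\lambda\mathsf Q_n(\lambda)\,\bar P_\lambda(v_1,\dots,v_k,1^{n-k}).
$$

By [OO1, Theorem 1.1], if $\omega_n(\lambda(n))\to\omega$, then $\bar P_{\lambda(n)}(v_1,\dots,v_k,1^{n-k})\to\prod\phi_\omega(v_i)$ uniformly on the torus. By the maximum principle the same holds on the polydisc. Also $0\le\bar P_\lambda\le1$ on the cube. So Proposition 3.2 gives (1.2) with $\pi=\pi_{z,z',b}$. ∎

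We shall use the following symmetry. The weight $m_{z,z'}(\lambda)$ is unchanged under $(\lambda,z,z',\theta)\mapsto(\lambda',z^*,z'^*,\theta^*)$. Therefore, with $\mathfrak m^*$ denoting the measure for the starred parameters,

$$
(x,y,\gamma)\mapsto(y,x,\theta\gamma)\quad\text{takes }\mathfrak m\text{ to a constant multiple of }\mathfrak m^*. \tag{3.3}
$$

**Lemma 3.3.** *Almost surely the point configuration has no multiple points.*

*Proof.* Let $\lambda$ consist of a first row of length $L$ and a remainder $\mu$. The hooks in the first row are at least as long as those of the one-row diagram. Hence

$$
m_{z,z'}(\lambda)\le\frac{(z)_L(z')_L}{L!\,(\theta)_L}\,m_{z-\theta,z'-\theta}(\mu).
$$

Apply (3.1) to both sides, noting that the shift of $z,z'$ lowers $\tau$ by $s-\theta$. On $\{x_1>0\}$ we obtain

$$
\mathfrak m_{z,z'}(d\omega)\le\operatorname{const}\cdot x_1^{s-\theta-1}dx_1\;\mathfrak m_{z-\theta,z'-\theta}(d\omega'),
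$$

where $\omega'$ is $\omega$ with $x_1$ deleted. By induction, the positive $x_i$ are distinct almost everywhere. By (3.3), so are the positive $y_i$. ∎

## 4. Duality

We first show that $\mathfrak m$ is covariant under Möbius transformations. Define a local flow $g_t$ on $\Omega$ by

$$
x_i\mapsto\frac{x_i}{1+tx_i},\qquad y_i\mapsto\frac{y_i}{1-ty_i},\qquad\gamma\mapsto\gamma .
$$

The map $g_1$ is a homeomorphism of $\{y_1<1\}$ onto $\{x_1<1\}$. Put $\sigma=s+1-\theta$.

**Proposition 4.1.** *The map $g_1$ takes $\phi_\omega(0)^{\sigma/\theta}\mathbf 1_{\{y_1<1\}}\mathfrak m$ to $\mathbf 1_{\{x_1<1\}}\mathfrak m$.*

*Proof.* *Step 1.* Realize symmetric functions on $\Omega$ by $p_1=r$ and $p_k=\sum x_i^k-\theta^{-1}\sum(-y_i)^k$ for $k\ge2$. Let $\mathcal L$ be the derivation with $\mathcal Lp_k=kp_{k+1}$. We claim that for every symmetric function $R$,

$$
\int(\mathcal L+\sigma p_1)(Re^{-p_1})\,d\mathfrak m=0 . \tag{4.1}
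$$

By [BO2, Theorem 1.8], $\int P_\lambda e^{-p_1}d\mathfrak m=(z)_\lambda(z')_\lambda/H'(\lambda)$. So (4.1) is a polynomial identity in $z,z'$, and it suffices to check it for $z=N\theta$, $N=1,2,\dots$, and large $z'$.

For these values the same moments belong to the Laguerre ensemble [BO2, Remark 1.10], with density proportional to

$$
\prod_{i<j\le N}|x_i-x_j|^{2\theta}\prod_{i\le N}x_i^{z'-(N-1)\theta-1}e^{-x_i}.
$$

There $\mathcal L=\sum x_i^2\partial_i$, and (4.1) is integration by parts.

*Step 2.* Take $R$ homogeneous of degree $k$. In polar coordinates, (4.1) says that

$$
\mathcal LR+\sigma R-(\tau+k+1)p_2R
$$

has mean zero on the simplex. Integrating by parts in $r$, we deduce that

$$
\int(\mathcal L+\sigma p_1)T\,d\mathfrak m=0 \tag{4.2}
$$

for all $T=h(p_1)R$ with $h\in C_c^1[0,\infty)$.

*Step 3.* Put $T_t(\omega)=T(g_t\omega)\,\phi_\omega(1-t)^{\sigma/\theta}$. Since

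$$
\phi_{g_t\omega}(1-t')\,\phi_\omega(1-t)=\phi_\omega(1-t-t'),
$$

this is a local one-parameter group, and $\partial_tT_t=-(\mathcal L+\sigma p_1)T_t$.

Let $T$ be as in Step 2, supported in $\{r\le R_0\}$, and let $|t|R_0$ be small. Then $T_t$ is supported in $\{r\le2R_0\}$. The functions $p_k\circ g_t$ and $\log\phi_\omega(1-t)$ are series in the $p_j$. These series converge uniformly on $\{r\le3R_0\}$, together with their $\mathcal L$-derivatives.

So $T_t$ can be approximated uniformly, together with its $\mathcal L$-derivative, by functions from Step 2. Thus (4.2) holds for $T_t$, and $\int T_t\,d\mathfrak m$ is constant for small $t$. By density the same holds for every continuous $T$ supported in $\{r<R_0\}$.

Finally, let $T\in C_c(\{x_1<1\})$. The supports of $T_t$, $0\le t\le1$, lie in one compact set. Subdividing $[0,1]$ gives $\int T_1\,d\mathfrak m=\int T\,d\mathfrak m$. ∎

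*Proof of Theorem 1.3.* The map $\omega\mapsto\omega^*$ is $g_1$ followed by (3.3). Let $\phi^*$ be the function (1.1) with parameter $\theta^*$. Direct substitution gives

$$
\phi^*_{\omega^*}(1-v)=\big(\phi_\omega(0)/\phi_\omega(v)\big)^{1/\theta}. \tag{4.3}
$$

So the density in (1.4) for the starred parameters pulls back to a multiple of $\phi_\omega(0)^{d/\theta}$. Since $d+\sigma=b+1-\theta$, Proposition 4.1 completes the proof. ∎

## 5. Pfaffian identities in finite rank

From now on $\theta=2$ unless stated otherwise, so that $M=2n$. Until Step 5 of section 7 we take $b$ large. In particular $d>2$, which makes all sums in this section absolutely convergent.

### 5A. Ratios of characteristic polynomials

For $k=0,1,\dots$ put

$$
\alpha(k)=(k+z+1-M)(k+z'+1-M),\qquad\beta(k)=k(k+b),
$$

$$
W(k)=\frac{\Gamma(k+z+1-M)\,\Gamma(k+z'+1-M)}{k!\,\Gamma(k+b+1)} .
$$

Then $W>0$, $W(k)\sim k^{-d-2M}$, and $\alpha(k)W(k)=\beta(k+1)W(k+1)$. Define

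$$
(g,g')=\sum_kW(k)g(k)g'(k),\qquad\mathcal Dg(k)=\alpha(k)g(k+1)-\beta(k)g(k-1),
$$

$$
\{g,g'\}=(g,\mathcal Dg')=\sum_k\alpha(k)W(k)\big(g(k)g'(k+1)-g(k+1)g'(k)\big).
$$

Assign to $\lambda$ the $M$ points $k_i$, $k_i+1$, where $k_i=\lambda_i+2(n-i)$. These are the shifted coordinates of the diagram $\lambda\cup\lambda$, in which every row is repeated twice. By the Weyl and hook-content formulas for $\lambda\cup\lambda$, their Vandermonde determinant is proportional to $(M)_\lambda(M-1)_\lambda/(H(\lambda)H'(\lambda))$. Hence $\mathsf Q_n(\lambda)$ is proportional to this determinant times $\prod_i\alpha(k_i)W(k_i)$.

Write $\mathbb E$ for expectation under $\mathsf Q_n$. De Bruijn's formula gives, for bounded $R$,

$$
\mathbb E\prod_iR(k_i)R(k_i+1)=\frac{\operatorname{Pf}\,[\{Rk^i,Rk^j\}]_{0\le i,j<M}}{\operatorname{Pf}\,[\{k^i,k^j\}]_{0\le i,j<M}}. \tag{5.1}
$$

The denominator is positive. So the skew form is nondegenerate on the space $V$ of polynomials of degree less than $M$.

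Let $X$ be the monic polynomial whose zeros are the $M$ points. Define $\delta_\xi\in V$ by $\{\delta_\xi,g\}=g(\xi)$ for all $g\in V$. Put $c_\eta(k)=1/(k-\eta)$, and let $e_\eta$ be the element of $c_\eta+V$ that is skew-orthogonal to $V$. Set

$$
\mathcal W_{++}(\xi,\xi')=\delta_\xi(\xi'),\qquad\mathcal W_{+-}(\xi,\eta)=e_\eta(\xi),\qquad\mathcal W_{--}(\eta,\eta')=\{e_\eta,e_{\eta'}\}.
$$

For any such triple of kernels, $\operatorname{Pf}\mathcal W$ denotes the Pfaffian of the resulting skew-symmetric matrix, with rows ordered as $\xi_1,\eta_1,\dots,\xi_m,\eta_m$.

**Proposition 5.1** (cf. [BS1]).

$$
\det\Big[\frac1{\xi_i-\eta_j}\Big]_{i,j=1}^m\;\mathbb E\prod_{i=1}^m\frac{X(\xi_i)}{X(\eta_i)}=\operatorname{Pf}\mathcal W .
$$

*Proof.* Adjoin vectors $\varepsilon_1,\dots,\varepsilon_m$ to $V\oplus\operatorname{span}(c_{\eta_j})$. Extend the skew form by $\{\varepsilon_i,g\}=g(\xi_i)$ and $\{\varepsilon_i,\varepsilon_j\}=0$. Put $R(k)=\prod_i(k-\xi_i)/(k-\eta_i)$. The two bases

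$$
(k^l;\ \varepsilon_i-\delta_{\xi_i},\ e_{\eta_j})\qquad\text{and}\qquad(Rk^l;\ \varepsilon_i,\ c_{\eta_j})
$$

are related by a matrix of determinant $1$.

In the first basis, the Pfaffian of the form is $\operatorname{Pf}[\{k^i,k^j\}]\cdot\operatorname{Pf}\mathcal W$. In the second, since $R(\xi_i)=0$, it is $\pm\operatorname{Pf}[\{Rk^i,Rk^j\}]\cdot\det[c_{\eta_j}(\xi_i)]$. Now apply (5.1). The sign is fixed by letting $\xi_i\to\eta_i$ for all $i$. ∎

### 5B. Reduction to orthogonal polynomials

Let $\mathsf p_j$, $j\le M$, be the monic orthogonal polynomials for $(\cdot,\cdot)$. Put $h_j=(\mathsf p_j,\mathsf p_j)$, $h=h_{M-1}$, and $\mathsf q_j(\eta)=-(\mathsf p_j,c_\eta)$. For $\mathsf a,\mathsf b\in\{\mathsf p,\mathsf q\}$ write

$$
[\mathsf a,\mathsf b](\xi,\xi')=\frac{\mathsf a_M(\xi)\mathsf b_{M-1}(\xi')-\mathsf a_{M-1}(\xi)\mathsf b_M(\xi')}{h\,(\xi-\xi')}.
$$

Let $\mathcal D^*g(\eta)=\alpha(\eta-1)g(\eta-1)-\beta(\eta+1)g(\eta+1)$. A subscript on an operator indicates the argument on which it acts.

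**Proposition 5.2.**

$$
\begin{aligned}
\mathcal D_1\mathcal W_{+-}&=\mathcal D_2^*[\mathsf p,\mathsf q]-\frac dh\,\mathsf p_M\otimes\mathsf q_{M-1},\\
\mathcal W_{--}&=-\mathcal D_2^*[\mathsf q,\mathsf q]+\frac dh\,\mathsf q_M\otimes\mathsf q_{M-1},\\
\mathcal D_1\mathcal D_2\mathcal W_{++}&=\mathcal D_2[\mathsf p,\mathsf p]+\frac dh\,\mathsf p_M\otimes\mathsf p_{M-1}.
\end{aligned}
$$

*Proof.* By the Christoffel–Darboux formula, $[\mathsf p,\mathsf p]$ is the reproducing kernel of $V$. It follows that $[\mathsf p,\mathsf q](\cdot,\eta)$ is the element of $c_\eta+V$ orthogonal to $V$. Its inner product with $c_{\eta'}$ is $-[\mathsf q,\mathsf q](\eta',\eta)$.

The operator $\mathcal D$ raises degrees by at most one, and $\mathcal Dk^{M-1}=-d\cdot k^M+\cdots$. Choose $g_0\in V$ with $\{g,g_0\}=(g,\mathsf p_{M-1})$ for all $g\in V$. Taking $g=g_0$ shows that $\deg g_0\le M-2$. Hence $\mathcal Dg_0\in V$, and so $\mathcal Dg_0=\mathsf p_{M-1}$.

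The coefficient of $k^{M-1}$ in $g\in V$ is $\{g,g_0\}/h$. For $g=e_\eta-c_\eta$ it equals $\mathsf q_{M-1}(\eta)/h$. For $g=\delta_\xi$ it equals $g_0(\xi)/h$.

Now $\mathcal De_\eta$ is orthogonal to $V$. It is the sum of $\alpha(\eta-1)c_{\eta-1}-\beta(\eta+1)c_{\eta+1}$ and a polynomial of degree at most $M$, in which the coefficient of $k^M$ is $-d\cdot\mathsf q_{M-1}(\eta)/h$. These properties determine it and give the first identity. The second identity is the inner product of the first with $c_{\eta'}$.

Similarly, $(g,\mathcal D\delta_{\xi'})=-g(\xi')$ for $g\in V$, so

$$
-\mathcal D\delta_{\xi'}=[\mathsf p,\mathsf p](\cdot,\xi')+\frac dh\,g_0(\xi')\,\mathsf p_M .
$$

Since $\mathcal W_{++}(\xi,\xi')=-\delta_{\xi'}(\xi)$, applying $\mathcal D$ in $\xi'$ gives the third identity. ∎

## 6. The limit transition

Write $t=1-v$ and $\vartheta=v\,\partial_v$. On the cut plane $\mathcal U=\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big)$ consider the hypergeometric equation

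$$
\vartheta(\vartheta+b)g=v(\vartheta+z)(\vartheta+z')g,\qquad\text{equivalently}\qquad g^\sharp=t(\vartheta+z)(\vartheta+z')g . \tag{6.1}
$$

We use the two solutions

$$
f_0=\Gamma_0\,F(z,z';b+1;v),\qquad f_1=t^{d+1}F(b+1-z,b+1-z';d+2;t),
$$

where

$$
\Gamma_0=\frac{\Gamma(b+1-z)\Gamma(b+1-z')}{\Gamma(b+1)\Gamma(d+1)},
$$

so that $f_0(1)=1$. All powers, including those in $w$, are taken positive on $(0,1)$.

For solutions $g,g'$ of (6.1) put

$$
S[g,g'](v_1,v_2)=v_1w(v_1)w(v_2)\frac{g(v_1)\dot g'(v_2)-\dot g(v_1)g'(v_2)}{v_1-v_2}+\frac{E_g(v_1)\,w(v_2)\,g'^\sharp(v_2)}{2t_2}.
$$

Here $E_g$ is a primitive of $wg/t$. Its choice will matter only for $g=f_1$, and then we require $E_{f_1}(1)=0$.

**Lemma 6.1.** *With $\nabla=\vartheta_1-\vartheta_2$,*

$$
2\partial_1S[g,g']=-(w\otimes w)\,\nabla\frac1{v_1-v_2}\nabla(g\otimes g').
$$

*In particular, $\partial_1S[g,g'](v_1,v_2)=-\partial_1S[g',g](v_2,v_1)$.*

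*Proof.* Put $Y=-\nabla(g\otimes g')/(v_1-v_2)$. We have the operator identity

$$
2\partial_v\circ vw=w\,(2\vartheta+s+1+d/t). \tag{6.2}
$$

So the claim is equivalent to

$$
(\vartheta_1+\vartheta_2+s+1+d/t_1)\,Y=-\frac{g\otimes g'^\sharp}{t_1t_2}.
$$

The left-hand side equals $-(v_1-v_2)^{-1}(\vartheta_1+\vartheta_2+s+d/t_1)\nabla(g\otimes g')$. By (6.1) and the definition of $g^\sharp$,

$$
(\vartheta_1+\vartheta_2+s)\nabla(g\otimes g')=\frac{g^\sharp\otimes g'}{t_1}-\frac{g\otimes g'^\sharp}{t_2},\qquad d\cdot\nabla(g\otimes g')=g\otimes g'^\sharp-g^\sharp\otimes g'.
$$

Since $1/t_1-1/t_2=(v_1-v_2)/(t_1t_2)$, the claim follows. ∎

Put $\widetilde\phi_\omega=w\phi_\omega$. Let $\mathcal U_0$ be the disc $|v-\frac34|<\frac14$.

**Proposition 6.2.** *For each $m$, for all sufficiently large $b$, and for $v_i,v_i'\in\mathcal U_0$,*

$$
\det\Big[\frac1{v_i-v_j'}\Big]\int\prod_{i=1}^m\frac{\widetilde\phi_\omega(v_i')}{\widetilde\phi_\omega(v_i)}\,\pi_{z,z',b}(d\omega)=\operatorname{Pf}K, \tag{6.3}
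$$

*where the rows are ordered as $v_1,v_1',\dots,v_m,v_m'$ and*

$$
K_{+-}=\frac{S[f_1,f_0]}{d+1},\qquad K_{--}=\frac{2\partial_1S[f_0,f_0]}{d+1},\qquad K_{++}(v,v')=\int_1^{v'}\frac{S[f_1,f_1](v,\zeta)}{2(d+1)}\,d\zeta. \tag{6.4}
$$

*Proof.* *Step 1.* Put $u=1/(v-1)$ and $\xi=M(1+u)$. The disc $\mathcal U_0$ becomes the half-plane $\Re u<-2$. Let $X_0(\xi)=\xi(\xi-1)\cdots(\xi-M+1)$. Adding boxes one at a time, we find

$$
\frac{X(\xi)}{X_0(\xi)}=\prod_{\square\in\lambda}\frac{Mu-c(\square)}{Mu-c(\square)+\theta}.
$$

This holds for $\theta=2$. It also holds for $\theta=1$, where the points are $\lambda_i+M-i$.

By Lemma 3.1, the ratio tends to $1/\phi_\omega(v)$. For large $M$ its logarithm is bounded by $\theta U_n$ in absolute value. So Proposition 3.2 lets us pass to the limit in the mean of any fixed number of such ratios and their inverses, once $b$ is large enough. The convergence is locally uniform in $\mathcal U_0$. In the limit, $|\phi_\omega(v)|^{\pm1}\le1/\phi_\omega(0)$ on $\mathcal U_0$.

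*Step 2.* We find the limits of $\mathsf p$ and $\mathsf q$ from the results already proved, applied with $\theta=1$.

The $j$-point orthogonal polynomial ensemble with weight $W$ is the measure $\mathsf Q_j$ with $\theta=1$ and parameters $(z+j-M,\,z'+j-M,\,b)$. By Heine's formulas, $\mathsf p_j$ is the mean of its characteristic polynomial, and $\mathsf q_{j-1}/h_{j-1}$ is the mean of the inverse of that polynomial.

The partition function of this ensemble is

$$
h_0\cdots h_{j-1}=G_j(z+j-M,\,z'+j-M,\,b)\prod_{i<j}i!^2\,W(i).
$$

Substituting (1.5), we obtain

$$
\frac{h_M}{h}=M(M+d)\,\frac{zz'(b-z)(b-z')}{(d-1)d^2(d+1)}.
$$

For $\theta=1$, Theorems 1.1 and 2.3 give $\int\phi_\omega(v)\,d\pi_{z,z',b}=f_0(v)$. Also $\phi_\omega(0)\,\pi_{z,z',b-1}$ is proportional to $\pi_{z,z',b}$. Hence (4.3) and Theorem 1.3 give $\int\phi_\omega(v)^{-1}d\pi_{z,z',b}=F(-z,-z';d;t)$.

The operator $(\vartheta+z)(\vartheta+z')$ carries (6.1) into the same equation with parameters $z+1,z'+1$. Comparing leading terms at $v=0$ and at $v=1$, we get

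$$
f_0^\sharp=\Gamma_0\,zz'\,t\,F(z+1,z'+1;b+1;v),\qquad f_1^\sharp=d(d+1)\,t^dF(b-z,b-z';d;t).
$$

Put $\kappa=t^dv^{-b}$. Combining these facts with Euler's transformation, we obtain

$$
\frac{\mathsf p_M}{X_0}\to\frac{f_1^\sharp}{d(d+1)\kappa},\qquad
\frac{M\mathsf p_{M-1}}{X_0}\to-\frac{f_1}\kappa,\qquad
\frac{X_0\mathsf q_M}{Mh}\to-\frac{f_0^\sharp}{d(d+1)},\qquad
\frac{X_0\mathsf q_{M-1}}h\to f_0. \tag{6.5}
$$

*Step 3.* On locally uniformly convergent sequences of holomorphic functions, Taylor's formula gives

$$
\begin{aligned}
M^{-1}X_0^{-1}\,\mathcal D\,X_0&\to L=-2\vartheta+s+1+(d-2)/t,\\
M^{-1}X_0\,\mathcal D^*X_0^{-1}&\to L^*=2\vartheta+s-1+(d+2)/t .
\end{aligned}
$$

These operators satisfy

$$
\kappa L\kappa^{-1}=-L^*,\qquad\frac wtL^*=2\partial_v\circ\frac{vw}t,\qquad-\frac wt\,\kappa L=2\partial_v\circ\frac1{tw}. \tag{6.6}
$$

In Proposition 5.1, multiply each $\xi$-row and $\xi$-column by $\sqrt{hM^3}/(X_0tw)$. Multiply each $\eta$-row and $\eta$-column by $-X_0w/(t\sqrt{hM})$. Call the resulting kernels $K^{(n)}$.

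Since $1/(u_1-u_2)=t_1t_2/(v_2-v_1)$, Step 1 shows that the left-hand side converges to that of (6.3). The case $m=1$ shows that $K^{(n)}_{+-}$ has a limit $K_{+-}$. By Proposition 5.2, (6.5), (6.6) and Lemma 6.1, the kernel $K^{(n)}_{--}$ also converges, and

$$
K_{--}=\frac{2\partial_1S[f_0,f_0]}{d+1},\qquad\partial_1K_{+-}=\frac{\partial_1S[f_1,f_0]}{d+1}.
$$

The coefficient of $v^2$ in $f_0$ is nonzero, so $K_{--}\not\equiv0$ by Lemma 6.1. The identity for $m=2$ can therefore be solved for $K^{(n)}_{++}$, and this kernel converges too. The third identity of Proposition 5.2 then gives

$$
\partial_1\partial_2K_{++}=\frac{\partial_1S[f_1,f_1]}{2(d+1)}.
$$

It remains to fix the constants of integration. As $v\to1$ we have $1/w(v)\to0$, while the means of the products of ratios $\phi_\omega(v_i')/\phi_\omega(v_i)$ stay bounded by Step 1. So (6.3) with $m=1,2$ shows that $K_{+-}$ tends to $0$ as its first argument tends to $1$, and $K_{++}$ does so as either argument tends to $1$. The expressions in (6.4) have the same property. This proves (6.4). ∎

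## 7. Correlation functions

*Proof of Theorem 1.2.* By Theorem 1.3 it suffices to treat $\theta=2$. Fix $m$ and take $b$ as in Proposition 6.2.

*Step 1: Cauchy transforms.* Put

$$
J(v)=-\partial_v\log\widetilde\phi_\omega(v)=-\partial_v\log w(v)-2\gamma+\int\frac{\nu(d\zeta)}{v-\zeta},\qquad
\nu=2\sum\delta_{1+1/x_i}-\sum\delta_{1-1/y_i}.
$$

We have

$$
\gamma+\int\frac{|\nu|(d\zeta)}{1+|\zeta|}\le-\operatorname{const}\cdot\log\phi_\omega(0). \tag{7.1}
$$

The right-hand side has a finite exponential moment of small order, because (1.4) remains a finite measure when $b$ is slightly decreased.

Bring the ratios in (6.3) inside the determinant. On both sides subtract $1/(v_i-v_i')$ from each entry indexed by $(v_i,v_i')$. The equality persists, by inclusion–exclusion and the same equality for smaller $m$. Setting $v_i'=v_i$, we get

$$
\int\det\Big[\delta_{ij}J(v_i)+\frac{1-\delta_{ij}}{v_i-v_j}\Big]\,d\pi=\operatorname{Pf}K. \tag{7.2}
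$$

Here $K_{+-}(v,v)$ means $\lim_{v'\to v}\big(K_{+-}(v,v')-1/(v-v')\big)$. By (7.1) and (6.4), both sides are holomorphic for distinct $v_i\in\mathcal U$. So (7.2) holds for all such points.

Write $g^\pm(v)=g(v\pm i0)$ and $\Delta g=(g^--g^+)/(2\pi i)$. Apply $\Delta$ in every variable, near distinct points $v_1,\dots,v_m\in\mathfrak X$. On the left, a term that lacks some $J(v_i)$ has no jump in $v_i$. By Stieltjes inversion, justified by (7.1), the left-hand side becomes the distribution

$$
2^{\#\{v_i>1\}}\,(-1)^{\#\{v_i<0\}}\,\rho_m(v_1,\dots,v_m). \tag{7.3}
$$

By Lemma 3.3 the correlation measure has no mass on the diagonals. It is therefore enough to compute the jump of $\operatorname{Pf}K$ at distinct points.

*Step 2: jumps of the rows.* Each point $v$ labels two rows of $K$, with the corresponding columns. The first row depends linearly on $(wf_1,E_{f_1})$, and the second on $wf_0$. Multiplying the two rows by reciprocal constants does not change the Pfaffian.

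We use this freedom to make one of the two rows the same on both sides of the cut. By linearity, $\Delta$ then acts only on the other row. On the diagonal entry the subtracted poles cancel, so its jump is the diagonal value of the jump of $K_{+-}$.

Let $v>1$. Then $w^\pm=e^{\pm i\pi d/2}|w|$ and $f_1^\pm=-e^{\mp i\pi d}f/N_+$. Multiply the first row by $e^{\pm i\pi d/2}$ and the second by $e^{\mp i\pi d/2}$. On both sides of the cut, the first row is now built from $-(|w|f,E)/N_+$. The second is built from $|w|f_0^\pm$.

By Gauss's connection formula, $f_0$ is the sum of a function holomorphic at $1$ and

$$
\Gamma_0\,\frac{\Gamma(b+1)\Gamma(-d-1)}{\Gamma(z)\Gamma(z')}\,f_1 .
$$

(Integer values of $b$ or $d$ are covered by continuity.) Hence $\Delta f_0=-(d+1)N_+f$.

Now let $v<0$. Put $\epsilon=e^{i\pi(b-1)/2}$ and $\Lambda=\Gamma_0/N_-$. Then $w^\pm=\epsilon^{\pm1}|w|$. Multiply the first row by $\epsilon^{\pm1}$ and the second by $\epsilon^{\mp1}$. On both sides of the cut, the second row is built from $\Lambda|w|f$. Near $0$,

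$$
f_1=\frac{\Gamma(d+2)\Gamma(-b)}{\Gamma(1-z)\Gamma(1-z')}\,F(z,z';b+1;v)+v^{-b}\cdot(\text{holomorphic}).
$$

The second term cancels in the jump, and we find

$$
\frac{\epsilon^{-2}f_1^--\epsilon^2f_1^+}{2\pi i}=-\frac{d+1}\Lambda\,f,\qquad
\frac{\epsilon^{-1}E_{f_1}^--\epsilon E_{f_1}^+}{2\pi i}=-\frac{d+1}\Lambda\,E. \tag{7.4}
$$

The second equality follows from the first up to an additive constant, which we now check. Both sides are meromorphic in $z,z',b$, so we may take $-1<b<1$ and $\Re d>-1$. Then $E_{f_1}$ is continuous at $0$. Termwise integration gives a ${}_3F_2(1)$ that is summed by Watson's theorem [AAR, Theorem 3.5.5]:

$$
-E_{f_1}(0)=\int_0^1\frac{wf_1}{t}\,dv=\frac{2^{-d-1}\,\pi^2\,\Gamma(d+2)}{\cos\frac{\pi b}2\;\Gamma(\frac{b+2-z}2)\,\Gamma(\frac{b+2-z'}2)\,\Gamma(1-\frac z2)\,\Gamma(1-\frac{z'}2)} .
$$

At $v=0$, the left-hand side of the second equality in (7.4) is $\pi^{-1}\cos(\pi b/2)\,E_{f_1}(0)$. By the duplication formula, this agrees with (1.6).

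In summary, after taking jumps both rows are built from $(|w|f,E)$, with numerical coefficients. The product of the two coefficients is $d+1$ for $v>1$, and $-(d+1)$ for $v<0$. Take out the factor $(-1)^{\#\{v_i<0\}}$. Then rescale each pair of rows by reciprocal constants, so that the coefficients become $\sqrt{2(d+1)}$ and $\sqrt{(d+1)/2}$.

By (6.4), the $+-$ entries become $S$ and the $--$ entries become $\partial_1S$. The $++$ entries become an antisymmetric function $\widetilde I$ with $\partial_2\widetilde I=S$ off the diagonal.

*Step 3: the $++$ entries.* If $v'>1$, the path of integration in (6.4) can be moved to the segment $[1,v']$. There is no pole on this segment, because $f_1^+$ and $f_1^-$ are proportional there. So $\widetilde I=I$ in this case.

Let $v,v'$ lie near one negative point. If they approach the axis from the same side, $K_{++}$ extends holomorphically across it. Suppose instead that $v$ comes from above and $v'$ from below. By (7.4),

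$$
(wf_1)^-=\epsilon^2(wf_1)^+-2\pi i\,(d+1)\Lambda^{-2}\,(wf_0)^+ .
$$

The first term produces no pole in $\partial_2K_{++}$. The second produces a multiple of $K_{+-}$, whose pole is $1/(v-v')$. Therefore

$$
K_{++}(v+i0,\,v'-i0)=\pi i\,(d+1)\Lambda^{-2}\log(v-v'+i0)+\text{holomorphic}.
$$

By antisymmetry, the double jump is a holomorphic function plus

$$
\frac{i(d+1)}{4\pi\Lambda^2}\big(\log(v-v'+i0)-\log(v'-v+i0)\big)=-\frac{d+1}{4\Lambda^2}\operatorname{sgn}(v'-v).
$$

The rescaling in Step 2 multiplies this entry by $2\Lambda^2/(d+1)$. So $\widetilde I+\frac12\operatorname{sgn}(v'-v)$ is smooth and antisymmetric, and its derivative in $v'$ is $S$. This gives (1.8). Comparing with (7.3), we obtain (1.9) for large $b$.

*Step 4: vanishing of $\gamma$.* Let $v\to i\infty$ in (7.2) with $m=1$. By (7.1) and dominated convergence, the left-hand side tends to $-2\int\gamma\,d\pi$.

At infinity, the solutions of (6.1) behave like $v^{-z}$ and $v^{-z'}$, possibly with a logarithm. Also $|w|\sim|v|^{(s-1)/2}$ and $|\Re(z-z')|<1$. Hence there is $\varepsilon>0$ such that $w\,\vartheta^jg=O(|v|^{-\varepsilon})$ for every solution $g$ and $j\le2$. In particular, $E_{f_1}$ is bounded.

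The first term of $S[f_1,f_0]$ contributes to $K_{+-}(v,v)$ a bilinear expression in the functions $w\,\vartheta^jg$, with bounded coefficients. The second term is $O(|v|^{-1-\varepsilon})$. Thus $K_{+-}(v,v)\to0$, and $\gamma=0$ almost surely.

The measures (1.4) with different $b$ are mutually absolutely continuous. So the same holds for every $b$.

*Step 5: arbitrary $b$.* Let $T$ be a continuous function on $\mathfrak X^m$ with compact support off the diagonals. By (7.1), the sum of $T$ over $m$-tuples of particles is at most a constant times $|\log\phi_\omega(0)|^m$.

By (1.4), $\int T\rho_m$ is therefore a ratio of two convergent Laplace transforms in $b$. So it is real-analytic on the interval $b>\max(-1,s-1)$. The integral of $T$ against the right-hand side of (1.9) is real-analytic on the same interval. The two agree for large $b$, hence for all $b$. This proves (i), and (ii) follows by Theorem 1.3.

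Finally, by (7.1), the number of particles in any compact subset of $\mathfrak X$ has a finite exponential moment. So the correlation functions determine the law of $(x,y)$. Since $\gamma=0$, they determine $\pi_{z,z',b}$. This proves (iii). ∎
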